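\documentclass[reqno,11pt]{amsart}
\usepackage{a4,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pr}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathfrak{n}}

\begin{document}

\title[Eigenvalue asymptotics for magnetic barriers]{A short proof of the eigenvalue asymptotics for magnetic barrier Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Schr\"odinger operator in the plane whose magnetic field jumps from $-b$ to $b$ across a line. Dombrowski, Hislop, and Soccorsi determined the rate at which the eigenvalues created by a slowly decaying negative potential accumulate at the bottom of the essential spectrum. We give a short, self-contained proof of their theorem. We show that the square root of the unperturbed resolvent differs from that of a one-dimensional free resolvent by an operator that stays bounded in the energy norm up to the threshold. This estimate does not involve the potential, and it reduces the problem to one dimension in a single step. The pointwise power bound on the potential in the original theorem is not needed.
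\end{abstract}

\maketitle
\thispagestyle{empty}
\tableofcontents

\noindent{\bf AMS Mathematics Subject Classification:} 35P20, 35J10, 81Q10\\
{\bf Keywords:} magnetic barrier, eigenvalue counting function, effective mass, threshold approximation

\section{Statement of the problem and outline of the method}\label{sec:intro}

Let $b>0$. An electron in the plane, subject to the magnetic field $b\,\mathrm{sign}(x)$, has the Hamiltonian
\[
H_0:=p_x^2+(p_y-b|x|)^2,\qquad p_x:=-i\partial_x,\quad p_y:=-i\partial_y,
\]
defined in ${\rm L}^2(\R^2)$ by closing its quadratic form on $C_0^\infty(\R^2)$. Let $\EE_1:=\inf\sigma(H_0)$. If $V\ge0$ is bounded and vanishes at infinity, then the spectrum of $H_0-V$ below $\EE_1$ is discrete. Dombrowski, Hislop, and Soccorsi \cite[Theorem 5.1]{DHS} proved that, for potentials decaying like $|y|^{-\alpha}$ along the barrier with $0<\alpha<2$, the number of eigenvalues below $\EE_1-\lambda$ is asymptotic to an explicit multiple of $\lambda^{1/2-1/\alpha}$ as $\lambda\downarrow0$. We give a simpler proof of this theorem, which is contained in Theorem \ref{thm:main} below. The results of \cite{DHS} on edge currents are independent of it and are not discussed here.

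\subsection{Fiber operators}\label{subsec:fiber}

The unitary Fourier transform $\FF$ in the variable $y$ gives
\[
\FF H_0\FF^*=\int_\R^\oplus h(k)\,dk,\qquad h(k):=p_x^2+(k-b|x|)^2\quad\text{in }{\rm L}^2(\R).
\]
We use the following textbook facts \cite[Sections XII.2, XIII.12, XIII.14]{RS}. Since $|x|$ is infinitesimally bounded with respect to the harmonic oscillator $h(0)$, the operators $h(k)$ form an analytic family of type (A) with compact resolvent. Their eigenvalues $\omega_1(k)<\omega_2(k)<\cdots$ are simple and analytic in $k$. The normalized ground state $\psi_1(\cdot,k)$ can be taken strictly positive, and it is then even in $x$. It is analytic in $k$ with values in the domain of $h(0)$. In particular, $\psi_1(0,k)$ and the orthogonal projection $P(k)$ onto $\psi_1(\cdot,k)$ are analytic in $k$.

\subsection{Relation to earlier work}\label{subsec:earlier}

The reduction of such counting problems to an effective Hamiltonian at a nondegenerate band edge is due to Raikov \cite{R}; see \cite[Chapter 6]{P} for a survey of its applications. The closest result besides \cite{DHS} is that of Bruneau, Miranda, and Raikov \cite[Theorem 2.3 and Corollary 2.4]{BMR} on the Neumann half-plane, where the potential is also only required to vanish at infinity. From these papers we take the effective Hamiltonian and the use of the Birman--Schwinger principle and the Ky Fan inequality.

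The proof in \cite{DHS} makes four successive approximations, each with its own counting error. It projects onto a small part of the first band, freezes the eigenfunction, replaces the band function by a parabola, and removes the cut-off in $k$. The errors are controlled by pointwise bounds on $\psi_1$ and $\partial_k\psi_1$, and by a singular value estimate for integral operators with ${\rm L}^r$ weights taken from \cite{R}.

We replace all of this by the formula
\begin{equation}\label{eq:key}
(H_0-\EE_1+\lambda)^{-1/2}
=P(\kappa_1)\otimes\big(\beta_1(p_y-\kappa_1)^2+\lambda\big)^{-1/2}+H_0^{-1/2}B_\lambda,
\end{equation}
in which $\|B_\lambda\|$ is bounded uniformly in $\lambda>0$. Here $\kappa_1$ is the point where $\omega_1$ is minimal, and $\beta_1:=\omega_1''(\kappa_1)/2$. After multiplication by $V^{1/2}$, the last term is a fixed compact operator times a uniformly bounded one, so it accounts for only a bounded number of eigenvalues.

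Approximations of this type come from the work of Birman and Suslina on homogenization \cite{BSu}, and the splitting \eqref{eq:split} below is modelled on theirs. The simplification lies in applying it to the square root of the resolvent, for which the error does not grow as $\lambda\downarrow0$, and in measuring that error in the energy norm.

\subsection{Contents}

In section \ref{sec:band} we locate the minimum of $\omega_1$ and prove \eqref{eq:key}. In section \ref{sec:count} we state and prove the theorem. No result of \cite{DHS}, \cite{BMR}, or \cite{R} is used. Propositions \ref{pr:mass} and \ref{pr:weyl} are known, and we include their proofs so that the argument rests on textbook operator theory alone.

\subsection{Notation}

For a self-adjoint operator $A$, we let $N(\mu;A)$ be the rank of its spectral projection for $(-\infty,\mu)$. For a compact operator $X$ and $s>0$, we let $\nn(s;X)$ be the number of singular values of $X$ greater than $s$. We identify ${\rm L}^2(\R^2)$ with ${\rm L}^2(\R_x)\otimes{\rm L}^2(\R_y)$ and write $t_+:=\max(t,0)$.

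\section{The bottom of the first band}\label{sec:band}

\subsection{The effective mass}

The next statement goes back to Dauge and Helffer \cite{DH}. The argument is the usual one; compare \cite[section 2]{DHS}.

\begin{pr}\label{pr:mass}
There is $\kappa_1>0$ such that $\omega_1'(k)$ has the sign of $k-\kappa_1$. Moreover, $\EE_1=\omega_1(\kappa_1)=\kappa_1^2>0$ and $\beta_1:=\omega_1''(\kappa_1)/2>0$.
\end{pr}

\begin{proof}
1. Put $g(k):=k^2-\omega_1(k)$. By the Feynman--Hellmann formula,
\begin{equation}\label{eq:FH}
\omega_1'(k)=2\int_\R(k-b|x|)\psi_1(x,k)^2\,dx ,
\end{equation}
so $g'(k)=2b\int_\R|x|\psi_1(x,k)^2dx>0$. We have $g(0)=-b$. For $k\ge0$, the inequality $(k-b|x|)^2\le(k-bx)^2$ gives $\omega_1(k)\le b$, that is, $g(k)\ge k^2-b$. Hence $g$ has exactly one zero $\kappa_1$, and $\kappa_1>0$.

\noindent
2. Fix $k$. By the eigenvalue equation, the integrable function
\[
(\partial_x\psi_1)^2-\big((k-bx)^2-\omega_1(k)\big)\psi_1^2,\qquad x>0,
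\]
has derivative $2b(k-bx)\psi_1^2$. We integrate this over $(0,\infty)$. Since $\psi_1$ is even, $\partial_x\psi_1(0,k)=0$, and \eqref{eq:FH} becomes
\[
\omega_1'(k)=\frac2b\,g(k)\,\psi_1(0,k)^2 .
\]
This gives the sign of $\omega_1'$. It also gives $\omega_1''(\kappa_1)=\frac2b\,g'(\kappa_1)\psi_1(0,\kappa_1)^2>0$.
\end{proof}

\subsection{The square root of the resolvent}

We abbreviate
\[
\psi:=\psi_1(\cdot,\kappa_1),\qquad P:=P(\kappa_1),\qquad
m_\lambda(k):=\big(\beta_1(k-\kappa_1)^2+\lambda\big)^{-1/2}.
\]

\begin{pr}\label{pr:key}
There is a constant $M>0$, depending only on $b$, such that for every $\lambda>0$ formula \eqref{eq:key} holds with $\|B_\lambda\|\le M$.
\end{pr}

\begin{proof}
Let $\xi:=k-\kappa_1\ne0$, and set
\[
T:=h(k)-\EE_1\ge0,\qquad D:=(T+\lambda)^{-1/2}-m_\lambda(k)P .
\]
The operator $B_\lambda$ has fibers $h(k)^{1/2}D$, and
\[
\|h(k)^{1/2}Df\|^2=\|T^{1/2}Df\|^2+\EE_1\|Df\|^2 .
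\]
It is therefore enough to bound $\|T^{1/2}D\|$ and $\|D\|$ uniformly in $k$ and $\lambda$. Note that $m_\lambda(k)\le\beta_1^{-1/2}|\xi|^{-1}$.

\noindent
1. We have $h(k)=h(\kappa_1)+2\xi(\kappa_1-b|x|)+\xi^2$. The middle term has zero expectation in the state $\psi$, by \eqref{eq:FH} and $\omega_1'(\kappa_1)=0$. Thus $\|T^{1/2}\psi\|^2=\xi^2$, and
\[
\|T^{1/2}D\|\le1+m_\lambda(k)|\xi|\le1+\beta_1^{-1/2}.
\]

\noindent
2. If $|\xi|\ge1$, then $T\ge\min_\pm\omega_1(\kappa_1\pm1)-\EE_1>0$ by Proposition \ref{pr:mass}, so both terms of $D$ are uniformly bounded. If $|\xi|\le1$, we put $a:=\omega_1(k)-\EE_1>0$ and write
\begin{equation}\label{eq:split}
\begin{split}
D={}&(T+\lambda)^{-1/2}\big(1-P(k)\big)+m_\lambda(k)\big(P(k)-P\big)\\
&+\big[(a+\lambda)^{-1/2}-(\beta_1\xi^2+\lambda)^{-1/2}\big]P(k).
\end{split}
\end{equation}
The first term has norm at most $(\omega_2(k)-\EE_1)^{-1/2}$, which is bounded for $|\xi|\le1$ because $\omega_2>\omega_1\ge\EE_1$. The second is bounded because $\|P(k)-P\|=O(|\xi|)$. The bracket equals $\frac12\int_a^{\beta_1\xi^2}(t+\lambda)^{-3/2}dt$, so its modulus is at most $|a^{-1/2}-(\beta_1\xi^2)^{-1/2}|$. This is continuous in $\xi\neq0$, and it stays bounded as $\xi\to0$ because $a=\beta_1\xi^2(1+O(|\xi|))$.
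\end{proof}

\section{Asymptotics of the eigenvalue counting function below $\EE_1$}\label{sec:count}

\subsection{The theorem}

For $\alpha\in(0,2)$ we set
\[
c_\alpha:=\frac{2}{\alpha\pi}\,{\rm B}\Big(\frac32,\frac1\alpha-\frac12\Big),
\]
where ${\rm B}$ is the Euler beta function.

\begin{thm}\label{thm:main}
Let $0\le V\in{\rm L}^\infty(\R^2)$, and put $v(y):=\int_\R V(x,y)\psi_1(x,\kappa_1)^2dx$. Assume that:
\begin{enumerate}
\item[i.)] $V(x,y)\to0$ as $|(x,y)|\to\infty$;
\item[ii.)] $|y|^\alpha v(y)\to L$ as $|y|\to\infty$, for some $\alpha\in(0,2)$ and $L>0$.
\end{enumerate}
Then
\[
\lim_{\lambda\downarrow0}\lambda^{\frac1\alpha-\frac12}N(\EE_1-\lambda;H_0-V)=c_\alpha\,\beta_1^{-1/2}L^{1/\alpha}.
\]
\end{thm}

Theorem 5.1 of \cite{DHS} is the same statement with i.) replaced by the stronger condition $V(x,y)\le C(1+|x|)^{-\alpha}(1+|y|)^{-\alpha}$.

\subsection{Auxiliary results}

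We need two general facts. The first is the Birman--Schwinger principle. Let $A\ge0$ be self-adjoint, let $W\ge0$ be bounded, and let $s,\lambda>0$. If $W^{1/2}(A+\lambda)^{-1/2}$ is compact, then
\begin{equation}\label{eq:BS}
N(-\lambda;A-s^{-2}W)=\nn\big(s;W^{1/2}(A+\lambda)^{-1/2}\big).
\end{equation}
This is the min-max principle after the substitution $f=(A+\lambda)^{1/2}u$. The second is that, for compact $X,Y$ and bounded $B$ with $\|B\|\le M$,
\begin{equation}\label{eq:KF}
\nn(s+t;X+Y)\le\nn(s;X)+\nn(t;Y),\qquad \nn(s;XB)\le\nn(s/M;X);
\end{equation}
see \cite[Section 11.1]{BSo}. The first of these is the Ky Fan inequality.

We also need the classical one-dimensional asymptotics (compare \cite[Theorem XIII.82]{RS}), which we prove by Dirichlet--Neumann bracketing.

\begin{pr}\label{pr:weyl}
Let $\beta,\ell>0$ and $\alpha\in(0,2)$. If $q\in{\rm L}^\infty(\R)$ is real and $|y|^\alpha q(y)\to\ell$ as $|y|\to\infty$, then
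\[
\lim_{\lambda\downarrow0}\lambda^{\frac1\alpha-\frac12}N(-\lambda;\beta p_y^2-q)=c_\alpha\,\beta^{-1/2}\ell^{1/\alpha}.
\]
\end{pr}

\begin{proof}
The substitution $t=\lambda|y|^\alpha/\ell$ gives
\[
\Phi(\ell,\lambda):=\frac1{\pi\sqrt\beta}\int_\R\big(\ell|y|^{-\alpha}-\lambda\big)_+^{1/2}dy
=c_\alpha\,\beta^{-1/2}\ell^{1/\alpha}\lambda^{\frac12-\frac1\alpha}.
\]
Fix $0<\ell_-<\ell<\ell_+$. Cut $\R$ into $[-R,R]$ and the intervals $I=\pm[R\rho^j,R\rho^{j+1}]$, $j\ge0$. If $R$ is large and $\rho>1$ is close to $1$, then each such $I$ satisfies
\[
\ell_-|y|^{-\alpha}\le\inf_Iq\le\sup_Iq\le\ell_+|y|^{-\alpha},\qquad y\in I .
\]
We bound $N(-\lambda;\beta p_y^2-q)$ from below by imposing Dirichlet conditions at the cuts and replacing $q$ by $\inf_Iq$ on each $I$. We bound it from above using Neumann conditions and $\sup_Iq$.

For a constant $c$, the eigenvalues of $\beta p_y^2-c$ on $I$ are $\beta(\pi n/|I|)^2-c$, with $n\ge1$ in the Dirichlet case and $n\ge0$ in the Neumann case. The number of those below $-\lambda$ differs from $|I|(c-\lambda)_+^{1/2}/(\pi\sqrt\beta)$ by at most one, and both quantities vanish if $c\le\lambda$. Only $O(|\log\lambda|)$ of the intervals have $\sup_Iq>\lambda$. The interval $[-R,R]$ contributes $O(1)$ to the counts and, since $\alpha<2$, also to $\Phi(\ell_\pm,\lambda)$. Summing, we obtain
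\[
\Phi(\ell_-,\lambda)-O(|\log\lambda|)\le N(-\lambda;\beta p_y^2-q)\le\Phi(\ell_+,\lambda)+O(|\log\lambda|).
\]
Multiply by $\lambda^{1/\alpha-1/2}$, let $\lambda\downarrow0$, and then let $\ell_\pm\to\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Part I: Comparison with the one-dimensional operator}

The operator $K:=V^{1/2}H_0^{-1/2}$ is compact. Indeed, $b|x|$ is bounded on any disc $\Omega$, so $H_0^{-1/2}$ is bounded from ${\rm L}^2(\R^2)$ to ${\rm H}^1(\Omega)$. By Rellich's theorem $\mathbf 1_\Omega K$ is compact, and by i.) it tends to $K$ in norm as $\Omega$ exhausts $\R^2$.

Now set
\[
X_\lambda:=V^{1/2}(H_0-\EE_1+\lambda)^{-1/2},\qquad Y_\lambda:=V^{1/2}\big(P\otimes m_\lambda(p_y)\big).
\]
Multiplying \eqref{eq:key} by $V^{1/2}$ gives
\begin{equation}\label{eq:XY}
X_\lambda=Y_\lambda+KB_\lambda,\qquad\|B_\lambda\|\le M .
\end{equation}
The operator $X_\lambda$ is $K$ times a bounded operator, so $X_\lambda$ and $Y_\lambda$ are compact. By the definition of $v$, we have $Y_\lambda^*Y_\lambda=P\otimes m_\lambda(p_y)\,v\,m_\lambda(p_y)$. Hence $Y_\lambda$ has the same nonzero singular values as $v^{1/2}m_\lambda(p_y)$. From \eqref{eq:BS} we get
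\[
\nn(1;X_\lambda)=N(\EE_1-\lambda;H_0-V),\qquad
\nn(s;Y_\lambda)=N(-\lambda;\beta_1p_y^2-s^{-2}v),
\]
where in the second identity we have removed $\kappa_1$ by conjugating with $e^{i\kappa_1y}$. Finally, \eqref{eq:KF} and \eqref{eq:XY} give, for all $\eps\in(0,1)$ and $\lambda>0$,
\begin{equation}\label{eq:sandwich}
\nn(1+\eps;Y_\lambda)-\nn(\eps/M;K)\le\nn(1;X_\lambda)\le\nn(1-\eps;Y_\lambda)+\nn(\eps/M;K).
\end{equation}

\subsubsection{Part II: Passage to the limit}

The number $\nn(\eps/M;K)$ is finite and independent of $\lambda$. Proposition \ref{pr:weyl}, with $q=s^{-2}v$ and $\ell=s^{-2}L$, shows that
\[
\lim_{\lambda\downarrow0}\lambda^{\frac1\alpha-\frac12}\nn(s;Y_\lambda)=s^{-2/\alpha}\,c_\alpha\,\beta_1^{-1/2}L^{1/\alpha},\qquad s>0 .
\]
We multiply \eqref{eq:sandwich} by $\lambda^{1/\alpha-1/2}$, let $\lambda\downarrow0$, and then let $\eps\downarrow0$. The theorem follows. \qed

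\end{document}
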